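\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ui}{\hat\imath}

\begin{document}

\title[Twisted gauge theory and flat connections]{\rm\large Twisted gauge theory and flat connections on the octonions by diagonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Majid's results on gauge theory over cochain-twisted algebras: the equivalence with the untwisted theory, the canonical $U(1)$-Yang-Mills example, and the classification of its flat connections on the cube and the octonions. A flat hermitian connection on $\Z_2^n$ is a family of commuting hermitian matrices, and their joint eigenvectors supply the gauge transformation to normal form. This replaces the original case analysis and gives the moduli space for every $n$, as the set of weighted partitions of $\Z_2^n$ into subcubes. We also derive the Fourier self-duality of the octonion cochain, and its Moyal-type product, from a permutation of the eight vertices.
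\end{abstract}

\maketitle

\section{Introduction}

Many nonassociative algebras of geometrical interest arise from associative ones by a cochain twist in the sense of Drinfeld \cite{Dri}. The basic finite example is the octonions, which Albuquerque and Majid obtained in this way from the group algebra of $\Z_2^3$ \cite{AlbMa}. Differential forms twist along with the algebra \cite{AkrMa}, and Majid showed in \cite{Ma} that gauge fields do too. The main result of that paper is not set out as a numbered theorem. It has the following three parts, which we state precisely in the body of the text.
\begin{itemize}
\item[(A)] {\em Gauge theory on a cochain twist, with any covariant gauge coalgebra and any matter fields, is gauge covariant and is equivalent to the untwisted theory.}
\item[(B)] {\em Every cochain twist carries a canonical such theory, equivalent to $U(1)$-Yang-Mills theory on the untwisted algebra.}
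\item[(C)] {\em On the cube $\Z_2^3$, and hence on the octonions, the flat hermitian connections of this theory are, up to gauge, of three explicit kinds: constant, split between two opposite faces, or carried by three skew edges.}
\end{itemize}
The same paper proves a companion result about the underlying algebra.
\begin{itemize}
\item[(D)] {\em The octonion cochain equals its Fourier transform up to normalisation and relabelling, and the octonion product is given by an explicit bidifferential operator on the cube.}
\end{itemize}
We prove all four, using no result of \cite{Ma}.

The principal simplification is in (C). The proof in \cite{Ma}, which follows a method of Majid and Raineri \cite{MaRai}, first derives propagation rules for the absolute values of the field. It then divides into cases according to how many components vanish at a vertex, follows the zeros around the cube, and removes the phases by a holonomy argument. Here one joint eigenvector does all of this at once. Its eigenvalues determine the subcube through a given vertex and the weights on it, and its entries are the required gauge transformation. The argument does not depend on the dimension, so it classifies flat connections on every $\Z_2^n$, whereas \cite{Ma} completes the classification for $n=2,3$. In (D), one character sum and the reflection of a hexagon replace three successive eliminations, and a closed formula replaces a computer expansion. We are not aware of other proofs of (C) or (D).

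For (A) and (B) the gain is more modest. The cancellation of the cochain against its inverse, evaluation at $1$, and the use of Hopf modules are all taken from \cite{Ma}. We perform the cancellation first, after which everything happens in one associative algebra. Neither the diagrammatic calculus of \cite{Ma:rem,Ma} nor Mac Lane's coherence theorem is then needed. Twisting of connections has since been developed much further by Beggs and Majid \cite{BegMa} and by Barnes, Schenkel and Szabo \cite{BSS}.

Several other ingredients have precedents. The operators $\rho_i$ of Section~4.2 already appear in \cite{Ma}, although they are not diagonalised there. Treating flat connections as representations is familiar from matrix geometry, see \cite{DV}. The closest combinatorial relative of our classification is the theorem of Bridoux, Gadouleau and Theyssier that bijective commutative Boolean networks correspond to partitions into subcubes \cite{BGT}; for the enumeration of such partitions see \cite{ABP}. The character sum in Section~4.1 is the standard one for Maiorana--McFarland bent functions \cite{McF}, and Basak \cite{Bas} has described the octonions by another cochain of this shape.

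Section~2 fixes the conventions for twists and for the cube. Section~3 proves (A) and (B). In Section~4 we turn to the octonions, proving (D) in Section~4.1, the classification for all $n$ in Section~4.2, and the list in (C) in Section~4.3.

\section{Cochain twists}

\subsection{Twisted products and coproducts}

We work over $\C$. Let $H$ be a Hopf algebra and $F\in H\tens H$ a cochain, that is, an invertible element with $(\eps\tens\id)F=(\id\tens\eps)F=1$. Put
\[ F_L=F_{12}(\Delta\tens\id)(F),\qquad F_R=F_{23}(\id\tens\Delta)(F),\qquad \Phi=F_RF_L^{-1}.\]
The quasi-Hopf algebra $H^F$ is the algebra $H$ with coproduct $\Delta_F=F\Delta(\ )F^{-1}$ and associator $\Phi$ \cite{Dri}. In particular, $H$ and $H^F$ have the same modules and the same module maps.

Let $\Omega=\bigoplus_k\Omega^k$ be a unital associative differential graded algebra, with product $m$ and $\Omega^0=A$. Let $B$ be a coalgebra and $V$ a right $B$-comodule with coaction $\Delta_V$. We allow $V=B$, with $\Delta_V$ the coproduct $\Delta_B$. All these data are to be $H$-covariant: the spaces $\Omega^k,B,V$ are $H$-modules and all structure maps are $H$-linear. The twists $\Omega_F,B_F,V_F$ are the same modules, with the same $\extd$, unit and counit, and with
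\[ \bullet=m\circ F^{-1},\qquad \Delta_{V\bullet}=F\circ\Delta_V.\]
Here elements of tensor powers of $H$ stand for their actions.

These maps are $H^F$-linear because $\Delta_F(h)F=F\Delta(h)$. The unit and counit laws persist because $F$ is counital, and the Leibniz rule persists because $\extd$ is $H$-linear. By $H$-linearity of $m$ and the coactions,
\begin{align*}
\bullet(\bullet\tens\id)&=m(m\tens\id)F_L^{-1},& (\Delta_{V\bullet}\tens\id)\Delta_{V\bullet}&=F_L(\Delta_V\tens\id)\Delta_V,\\
\bullet(\id\tens\bullet)&=m(\id\tens m)F_R^{-1},& (\id\tens\Delta_{B\bullet})\Delta_{V\bullet}&=F_R(\id\tens\Delta_B)\Delta_V.
\end{align*}
Thus the twisted structures are associative and coassociative up to $\Phi$. One calls $A_F$ a quasialgebra. If $F$ is a formal power series in a deformation parameter, we extend scalars and complete the tensor products; nothing changes here or in Section~3.

\subsection{The cube}

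Let $A=\C(\Z_2^n)$ be the functions on the $n$-cube. Write $\ui$ for the $i$-th unit vector, $(R_if)(x)=f(x+\ui)$ and $\del^i=R_i-1$. The calculus is $\Omega=A\tens\Lambda(\tau_1,\dots,\tau_n)$, where $\Lambda$ is the exterior algebra and
\begin{equation}\label{calc}
\tau_if=(R_if)\tau_i,\qquad \vartheta=\sum_i\tau_i,\qquad \extd\omega=\vartheta\omega-(-1)^k\omega\vartheta\quad(\omega\in\Omega^k).
\end{equation}
Hence $\vartheta^2=0$, $\extd\tau_i=0$ and $\extd f=\sum_i(\del^if)\tau_i$.

Give the plane wave $e_a(x)=(-1)^{a\cdot x}$ momentum $a\in\Z_2^n$, and give each $\tau_i$ momentum $0$. This grading makes $\Omega$ covariant under the Hopf algebra $H$ of functions on momentum space, with the delta function $\delta_a$ acting as the projection $\omega\mapsto\omega_a$ onto momentum $a$. A cochain is a nowhere zero function $F(a,b)$ with $F(0,b)=F(a,0)=1$, and $e_a\bullet e_b=F(a,b)^{-1}e_{a+b}$. For $n=3$ and
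\begin{equation}\label{oct}
F(a,b)=(-1)^{\sum_{i\le j}a_ib_j+b_1a_2a_3+a_1b_2a_3+a_1a_2b_3}
\end{equation}
the quasialgebra $A_F$ is the complexified octonions \cite{AlbMa}.

\section{Gauge theory in the convolution algebra}

\subsection{Equivalence with the untwisted theory}

The fields of both the untwisted and the twisted theory lie in the spaces
\[ K=\bigoplus_k\Hom_H(B,\Omega^k),\qquad M=\bigoplus_k\Hom_H(V,\Omega^k),\]
on which $\extd$ acts by composition. For $\sigma\in M$ and $t\in K$ there are two convolutions,
\[ \sigma*t=m(\sigma\tens t)\Delta_V,\qquad \sigma*_\bullet t=\bullet(\sigma\tens t)\Delta_{V\bullet}.\]
Taking $V=B$ gives two products on $K$. Since $m$ is associative and the untwisted coactions are coassociative, $*$ makes $K$ an associative differential graded algebra with unit $1\eps_B$, and makes $M$ a differential graded right $K$-module.

A gauge field is an element $\alpha\in K^1$, a matter field is an element $\sigma\in M^0$, and a gauge transformation is an element $\gamma\in K^0$ with a two-sided convolution inverse. The twisted theory of \cite[Section~3.2]{Ma} is defined by
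\begin{equation}\label{defs}
\begin{aligned}
\CF(\alpha)&=\extd\alpha+\alpha*_\bullet\alpha,\qquad& \alpha^\gamma&=(\gamma^{-1}*_\bullet\alpha)*_\bullet\gamma+\gamma^{-1}*_\bullet\extd\gamma,\\
\nabla_\alpha\sigma&=\extd\sigma-\sigma*_\bullet\alpha,& \sigma^\gamma&=\sigma*_\bullet\gamma,
\end{aligned}
\end{equation}
and the untwisted theory by the same formulae with $*$.

\medskip\noindent{\bf Statement (A).} {\em The two theories have the same fields, the same gauge transformations and the same operations \eqref{defs}. In both,}
\[ \CF(\alpha^\gamma)=(\gamma^{-1}*_\bullet\CF(\alpha))*_\bullet\gamma,\qquad \nabla_{\alpha^\gamma}\sigma^\gamma=(\nabla_\alpha\sigma)*_\bullet\gamma.\]

\begin{proof}
The map $\sigma\tens t$ commutes with $H\tens H$, so
\[ \sigma*_\bullet t=mF^{-1}(\sigma\tens t)F\Delta_V=\sigma*t.\]
This proves the first assertion and lets us omit brackets and product signs. The operator $D_\alpha t=\extd t+\alpha t$ on $K$ satisfies $D_\alpha^2t=\CF(\alpha)t$ and $D_{\alpha^\gamma}=\gamma^{-1}D_\alpha\gamma$ by the Leibniz rule. Squaring the latter and applying it to the unit gives the law for $\CF$. Finally,
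\[ \nabla_{\alpha^\gamma}\sigma^\gamma=\extd(\sigma\gamma)-\sigma(\alpha\gamma+\extd\gamma)=(\extd\sigma-\sigma\alpha)\gamma.\qedhere\]
\end{proof}

\subsection{The canonical $U(1)$ theory}

By $U(1)$-Yang-Mills theory on $A$ we mean the theory of forms $\alpha\in\Omega^1$ with curvature $\extd\alpha+\alpha^2$, on which invertible $\gamma\in A$ act by $\alpha\mapsto\gamma^{-1}\alpha\gamma+\gamma^{-1}\extd\gamma$. A multiplet of matter fields indexed by a vector space $W$ is a linear map $\sigma:W\to A$. It transforms to $\sigma\gamma$ and has covariant derivative $\extd\sigma-\sigma\alpha$.

Take $B=H$ as a coalgebra, with $H$ acting by left multiplication. It is covariant because $\Delta$ and $\eps$ are algebra maps. When matter fields are present we assume, as in \cite{Ma}, that the antipode $S$ is invertible.

\medskip\noindent{\bf Statement (B).} {\em For $B=H$ and any cochain $F$, evaluation at $1$ identifies the twisted theory with $U(1)$-Yang-Mills theory on $A$. Restriction to $W=\{w\in V\mid\Delta_Vw=w\tens1\}$ identifies its matter fields with multiplets indexed by $W$, and every vector space $W$ occurs.}

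\begin{proof}
Evaluation $K\to\Omega$ has inverse $\omega\mapsto(h\mapsto h\la\omega)$ and commutes with $\extd$. It is unital and multiplicative because $\eps(1)=1$ and $\Delta1=1\tens1$. Together with (A), this proves the first assertion.

Likewise $(\sigma*t)(w)=\sigma(w)t(1)$ for $w\in W$. So it remains to see that $V$ is the free $H$-module on $W$. This is the Hopf module lemma of Larson and Sweedler \cite{LS}, whose proof we recall. Write $\Delta_Vv=v_{(0)}\tens v_{(1)}$ and $Pv=S^{-1}(v_{(1)})\la v_{(0)}$. Covariance of $\Delta_V$ and the identities $S^{-1}(h_{(2)})h_{(1)}=h_{(2)}S^{-1}(h_{(1)})=\eps(h)1$ give
\begin{gather*}
\Delta_VPv=S^{-1}(v_{(3)})\la v_{(0)}\tens S^{-1}(v_{(2)})v_{(1)}=Pv\tens1,\\
v_{(1)}\la Pv_{(0)}=v,\qquad P(h\la w)=\eps(h)w\quad(w\in W).
\end{gather*}
Hence $v\mapsto v_{(1)}\tens Pv_{(0)}$ is inverse to the action map $H\tens W\to V$. A prescribed $W$ is obtained from $V=H\tens W$, with $H$ acting and coacting on the first factor.
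\end{proof}

This covers the fuzzy $\R^n$ models of \cite{Ma}, where $H$ is generated by the translations of $\R^n$ and $\Omega$ is the de Rham complex. For a twist of the cube we have $\Delta_{B\bullet}1=\sum F(a,b)\delta_a\tens\delta_b$. Identifying fields with their values at $1$, the formulae \eqref{defs} become
\begin{align*}
\CF(\alpha)&=\extd\alpha+\sum_{a,b}F(a,b)\,\alpha_a\bullet\alpha_b,\\
\alpha^\gamma&=\sum_{a,b,c}F(a,b)F(a+b,c)\,\big((\gamma^{-1})_a\bullet\alpha_b\big)\bullet\gamma_c+\sum_{a,b}F(a,b)\,(\gamma^{-1})_a\bullet\extd\gamma_b,
\end{align*}
where $\gamma^{-1}$ is the pointwise inverse. The factor $F(a,b)$ in the triple sum is required by the general definition in \cite{Ma}, although it is missing from the expanded formulae printed there.

\section{The octonions and their flat connections}

\subsection{The octonion product in position space}

Define the Fourier transform of a cochain by
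\[ \hat F(y,z)=\sum_{a,b}F(a,b)(-1)^{a\cdot y+b\cdot z}.\]
The cochain \eqref{oct} has the form $F(a,b)=(-1)^{\pi(a)\cdot b}$, where
\[ \pi(a)=(a_1+a_2a_3,\ a_1+a_2+a_1a_3,\ a_1+a_2+a_3+a_1a_2).\]
Let $s$ exchange the first two coordinates. We identify a vector $p\in\Z_2^3$ with its support, of size $|p|$, and put $\del^p=\prod_{i\in p}\del^i$ and $R^p=\prod_{i\in p}R_i$.

\medskip\noindent{\bf Statement (D).} {\em The octonion cochain satisfies $\hat F(y,z)=8F(sz,sy)$, and}
\[ f\bullet g=\frac18\sum_{y,z}F(sz,sy)\,(R^yf)(R^zg)=\sum_{p,q}c_{p,q}\,(\del^pf)(\del^qg),\qquad c_{p,q}=2^{-|p|}\sum_{\substack{a\subseteq p\\ \pi(a)\supseteq q}}(-1)^{|a|}.\]

\begin{proof}
The map $\pi$ fixes $000$ and $001$ and moves the other vertices around the hexagon
\[ 100\to111\to010\to011\to110\to101\to100.\]
The map $s$ fixes $000$ and $001$ and reflects this hexagon, so $\pi^{-1}=s\pi s$. In $\hat F$, the sum over $b$ vanishes unless $\pi(a)=z$. Therefore
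\[ \hat F(y,z)=8(-1)^{y\cdot\pi^{-1}(z)}=8(-1)^{sy\cdot\pi(sz)}=8F(sz,sy).\]
For $f=e_a$ and $g=e_b$, the first product formula is now Fourier inversion. For the second, $F(a,b)e_b=R^{\pi(a)}e_b$ gives $f\bullet g=\sum_af_a\,R^{\pi(a)}g$. Since $\del^ie_b$ is $-2e_b$ for $i\in b$ and zero otherwise, we may substitute
\[ f_a=\prod_{i\in a}\big(-\tfrac12\del^i\big)\prod_{i\notin a}\big(1+\tfrac12\del^i\big)f=(-1)^{|a|}\sum_{p\supseteq a}2^{-|p|}\del^pf,\qquad R^{\pi(a)}=\sum_{q\subseteq\pi(a)}\del^q.\qedhere\]
\end{proof}

Written out, the exponent of $\hat F/8$ is
\[ y_1(z_1+z_2+z_2z_3)+y_2(z_2+z_1z_3)+y_3(z_1+z_2+z_3+z_1z_2),\]
as in \cite[Section~5.1]{Ma}. Reading the indices in the order $3,1,2$ turns it into the variant of \eqref{oct} in \cite[Section~2.2]{Ma}, whose cubic terms are linear in the first argument. This is the cyclic relabelling described there. The $c_{p,q}$ are the coefficients of the computer expansion in \cite{Ma}, which is printed with the two tensor factors in the opposite order.

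The same character sum works for any permutation $\pi$ of $\Z_2^n$. For the Clifford cochain $(-1)^{\sum_{i\le j}a_ib_j}$ we have $\pi(a)_j=a_1+\dots+a_j$, so $\hat F(y,z)=2^n(-1)^{\sum_jy_j(z_j+z_{j-1})}$, with $z_0=0$.

\subsection{Flat connections on $\Z_2^n$}

By (B), flat connections on the octonions, or on any other twist of $\Z_2^n$, are those of $U(1)$-Yang-Mills theory for the calculus \eqref{calc}. Write $\alpha=\phi-\vartheta$ with $\phi=\sum_i\phi^i\tau_i$. Then \eqref{calc} gives $\CF(\alpha)=\phi^2$ and $\alpha^\gamma=\gamma^{-1}\phi\gamma-\vartheta$. In components,
\begin{equation}\label{comp}
\CF(\alpha)=\sum_{i<j}(\phi^iR_i\phi^j-\phi^jR_j\phi^i)\tau_i\tau_j,\qquad (\phi^\gamma)^i(x)=\gamma(x)^{-1}\phi^i(x)\gamma(x+\ui).
\end{equation}
We impose the reality conditions of \cite{Ma}. Connections are hermitian for $\tau_i^*=\tau_i$, which means $\overline{\phi^i}=R_i\phi^i$, and gauge transformations are unitary, $|\gamma|=1$.

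A subcube is a set $C=x+{\rm span}\{\ui\mid i\in I\}$, and $I=I(C)$ is its set of directions. Single vertices are allowed. A {\em weighted partition} $(\CP,\lambda)$ is a partition $\CP$ of $\Z_2^n$ into subcubes, together with a number $\lambda_{C,i}>0$ for each $C\in\CP$ and $i\in I(C)$. Let $\chi_C$ be the characteristic function of $C$.

\medskip\noindent{\bf Statement (C), for all $n$.} {\em The connections
\begin{equation}\label{normal}
\alpha_{\CP,\lambda}=\sum_{C\in\CP}\ \sum_{i\in I(C)}\lambda_{C,i}\,\chi_C\,\tau_i-\vartheta
\end{equation}
are flat and hermitian. Every flat hermitian connection is gauge equivalent to $\alpha_{\CP,\lambda}$ for exactly one weighted partition $(\CP,\lambda)$.}

\begin{proof}
Define operators $\rho_if=\phi^iR_if$ on $\C(\Z_2^n)$, with its standard inner product. The connection is hermitian exactly when the $\rho_i$ are, and then $\rho_i^2$ is multiplication by $|\phi^i|^2$. Since $\rho_i\rho_jf=(\phi^iR_i\phi^j)R_iR_jf$, the connection is flat exactly when the $\rho_i$ commute. For \eqref{normal}, each $\rho_i$ acts on the functions supported on $C$ as $\lambda_{C,i}R_i$ or as zero, so both conditions hold.

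Now let $\alpha$ be flat and hermitian. Let $\Gamma$ be the graph on $\Z_2^n$ whose edges are the $\{y,y+\ui\}$ with $\phi^i(y)\ne0$, and fix a vertex $x$. Commuting hermitian matrices have a basis of joint eigenvectors, so there is a function $\psi$ with
\[ \psi(x)=1,\qquad \rho_i\psi=\lambda_i\psi,\qquad \lambda_i\in\R\quad(i=1,\dots,n).\]
Multiplying $\psi(y)$ by $(-1)^{y_i+x_i}$ changes the sign of $\lambda_i$ alone, so we may take all $\lambda_i\ge0$. At any vertex $y$ with $\psi(y)\ne0$, the eigenvalue equations for $\rho_i^2$ and $\rho_i$ read
\begin{equation}\label{key}
|\phi^i(y)|=\lambda_i,\qquad \psi(y)^{-1}\phi^i(y)\psi(y+\ui)=\lambda_i.
\end{equation}
If $\lambda_i>0$, these give $|\psi(y+\ui)|=|\psi(y)|$. Hence $|\psi|=1$, and \eqref{key} holds, throughout the subcube $C$ through $x$ with directions $\{i\mid\lambda_i>0\}$. The first equation of \eqref{key} says that $C$ is the component of $x$ in $\Gamma$. The second says, by \eqref{comp}, that $\psi$ gauges $\phi^i$ to the constant $\lambda_i$ on the edges of $C$.

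Choose one such $\psi$ for each component of $\Gamma$, and let $\gamma$ agree with it on that component. Then $\gamma$ is unitary. Edges between components carry the value zero in every gauge, so $\alpha^\gamma$ has the form \eqref{normal}. Finally, the gauge-invariant functions $|\phi^i|$ determine $\Gamma$, hence $\CP$, and they determine the weights. This gives uniqueness.
\end{proof}

In other words, one reaches the normal form by replacing each $\phi^i$ by $|\phi^i|$. The moduli space is a union of disjoint open orthants, one for each partition $\CP$, of dimension $\sum_{C\in\CP}\dim C$.

\subsection{The square, the cube and the octonions}

It remains to read off the lists in \cite[Section~5.3]{Ma}. Call a partition {\em split} if some direction $i$ is used by none of its parts, that is, if $\phi^i\equiv0$. It then consists of arbitrary partitions of the two facets $x_i=0$ and $x_i=1$. A partition having a facet as one of its parts is split, since its other parts lie in the opposite facet.

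\medskip
{\bf The square.} An unsplit partition has no edge as a part and does not consist only of vertices, so it is the whole square. The normal forms are therefore
\[ \lambda_1\tau_1+\lambda_2\tau_2-\vartheta,\qquad \mu(x_2)\tau_1-\vartheta,\qquad \mu(x_1)\tau_2-\vartheta,\]
with constants $\lambda_i>0$ and an arbitrary function $\mu:\Z_2\to\R_{\ge0}$.

\medskip
{\bf The cube and the octonions.} An unsplit partition other than the whole cube consists of edges and vertices, with an edge in each direction. Three such edges are disjoint exactly when they have the form
\[ (*,a,b),\qquad (c,*,b+1),\qquad (c+1,a+1,*),\]
where $*$ marks the free coordinate. These are the eight translates of the triple $(*,1,1)$, $(1,*,0)$, $(0,0,*)$. That triple omits only $010$ and $101$, which are not adjacent and so must be separate parts. The normal forms are therefore:
\begin{itemize}
\item[(i)] the constant connections $\lambda_1\tau_1+\lambda_2\tau_2+\lambda_3\tau_3-\vartheta$, with all $\lambda_i>0$;
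\item[(ii)] the split connections $(1-x_i)\phi_0+x_i\phi_1-\vartheta$, where $\phi_0,\phi_1$ are the forms $\phi$ of any two normal forms on the square in the other two directions;
\item[(iii)] the eight translates of
\[ \lambda x_2x_3\,\tau_1+\mu x_1(1-x_3)\,\tau_2+\nu(1-x_1)(1-x_2)\,\tau_3-\vartheta,\qquad \lambda,\mu,\nu>0.\]
\end{itemize}
Here the $x_i$ are regarded as real functions with values $0,1$. Translation by $\ui$ is a reflection of the cube, so the even and odd translates in (iii) are the rotated and the mirror-image solutions of \cite{Ma}. This completes the proof of (C).

As a check, the segment has $2$ partitions and the square has $8$. By inclusion and exclusion the cube has $3\cdot8^2-3\cdot2^4+1=145$ split partitions. The moduli space for the octonions thus consists of $1+145+8=154$ orthants, which agrees with the known number of partitions of the $3$-cube into subcubes \cite{ABP}.

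\end{document}
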